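\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{{\,\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Eigenvalue estimates for bilayer graphene]{An elementary proof of the eigenvalue estimates for bilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenin \cite{C} located all eigenvalues, embedded or not, of the bilayer graphene operator with a non-selfadjoint potential in $L^q$, $1\leq q\leq 3/2$. We give a short proof of this theorem, including both endpoints. It uses no frequency cutoffs, stationary phase or complex powers, and it quotes no restriction or uniform Sobolev theorem. The main observation is that one second derivative of the biharmonic Green's function has a bounded partial Fourier transform, and that the whole resolvent can be recovered from this derivative by rotations and an algebraic identity.
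\end{abstract}

\maketitle

\section{Introduction and main results}

Electrons of low energy in two stacked sheets of graphene are modelled by the operator
\[
D_m=\begin{pmatrix} m&(\partial_1-\I\partial_2)^2\\ (\partial_1+\I\partial_2)^2&-m\end{pmatrix},\qquad m\geq 0,
\]
in $L^2(\R^2;\C^2)$; see \cite{Kats}. It is selfadjoint on $H^2(\R^2;\C^2)$, its square is $\Delta^2+m^2$, and its spectrum is $(-\infty,-m]\cup[m,\infty)$. We are interested in the eigenvalues of $D:=D_m+V$, where the matrix potential $V$ need not be Hermitian.

Ferrulli-Laptev-Safronov \cite{FLS} estimated the non-embedded eigenvalues in terms of the $L^q$ norm of $V$ for $1<q<4/3$. They used only the size of the resolvent kernel. Cuenin \cite{C} reached the range $1\leq q\leq 3/2$ and included embedded eigenvalues, for which the exponent $3/2$ cannot be increased \cite{C2}. His proof localizes the resolvent in frequency, estimates the kernels of its complex powers by means of the Fourier decay of arclength measure, and interpolates an analytic family of operators in Schatten classes. Briet-Cuenin-Golinskii-Kupin \cite{BCGK} give a detailed version of this argument. As noted in both papers, the localized estimate can also be drawn from the work of Kenig-Ruiz-Sogge \cite{KRS} on the Laplacian, which again rests on complex powers and analytic interpolation. Our purpose is to prove Cuenin's theorem without these tools.

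As in \cite{C}, let $k(z)^4=z^2-m^2$ and $\zeta(z)=(z+m)/k(z)^2$. Only the moduli
\[
|k(z)|=|z^2-m^2|^{1/4},\qquad |\zeta(z)|=\Bigl|\frac{z+m}{z-m}\Bigr|^{1/2}\quad(z\neq\pm m)
\]
will matter. We write $\|V\|_q$ for the $L^q$ norm of the pointwise operator norm of $V$. The exponents $p$ and $p'$ are always tied to $q$ by
\[
\frac1p=\frac12+\frac1{2q},\qquad \frac1{p'}=\frac12-\frac1{2q}.
\]
Thus $q=1$ corresponds to $(p,p')=(1,\infty)$, and $q=3/2$ to $(p,p')=(6/5,6)$.

\begin{theorem}[{\cite[Theorem 1.1]{C}}]\label{thm}
Let $1\leq q\leq 3/2$ and $V\in L^q(\R^2,\mathrm{Mat}(2\times2;\C))$. There are constants $C_q,c_1>0$, not depending on $V$, $z$ or $m$, with the following properties.

\smallskip\noindent
{\rm(i)} For $1<q\leq 3/2$ and all $z\in\sigma_{\rm p}(D)$,
\begin{equation}\label{main}
\frac{|k(z)|^{2q-2}}{(1+|\zeta(z)|+|\zeta(z)|^{-1})^q}\leq C_q\|V\|_q^q.
\end{equation}
For $m=0$ the left side equals $3^{-q}|z|^{q-1}$.

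\smallskip\noindent
{\rm(ii)} Let $q=1$ and $\|V\|_1\leq c_1$. If $m=0$, then $\sigma_{\rm p}(D)=\emptyset$. If $m>0$, then
\[
\min_\pm|z\pm m|\leq C_1m\|V\|_1^2\qquad\text{for all }z\in\sigma_{\rm p}(D).
\]
\end{theorem}

At $z=\pm m$ the left side of \eqref{main} is understood as its limit, which is zero.

\begin{remark}
All we use about a point $z\in\sigma_{\rm p}(D)$ is that there is a function $u$ with
\begin{equation}\label{eigen}
0\neq u\in L^2,\qquad Vu\in L^p,\qquad (D_m-z)u=-Vu\quad\text{in }\mathcal S'.
\end{equation}
By H\"older's inequality, $Vu\in L^p$ whenever $u\in H^2\subset L^{p'}$, and also whenever $|V|^{1/2}u\in L^2$. The proof therefore covers both the domain $H^2$ used in \cite{C,FLS} and the definition of $D$ by Kato's factorization method used in \cite{BCGK}.
\end{remark}

The difficulty lies in an $L^{6/5}\to L^6$ bound for the resolvent. Convolution with a kernel $K(t,y)$ on $\R^2$ has this mapping property as soon as $K=\mathcal O(|t|^{-1/2})$ and the Fourier transform of $K$ in $y$ is bounded (Lemma \ref{slice}). This is the standard argument for Strichartz estimates \cite{GV}. It has been used with a space variable in the role of time, after localizing and factorizing the symbol, for instance by Koch-Tataru-Zworski \cite{KTZ}. For $G=(\Delta^2-\mu^2)^{-1}$ the second condition does not hold uniformly as $\mu\to1$, because of the two points where the circle $|\xi|=1$ is tangent to the $\xi_1$-direction. Instead of cutting these points out, we pass to $\partial_1^2G$, whose symbol has a factor vanishing there. Both conditions can then be read off from explicit formulas. Moreover, each entry of $(D_m-z)^{-1}$ is a linear combination of rotated copies of $\partial_1^2G$ and of the harmless operator $(-\Delta+\mu)^{-1}$.

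This reduction is the contribution of the present note; the other ingredients have precedents. That a derivative of the symbol in the numerator yields uniform one-dimensional bounds goes back to Agmon \cite[Appendix A]{A}; see D'Ancona-Fanelli-Schiavone \cite{DFS} for related mixed-norm estimates. The pointwise bounds of Lemma \ref{pointwise} are those of \cite{FLS}, except for the boundedness of the off-diagonal kernel, which was found in \cite{C} and is obtained here from a power series. The passage from resolvent bounds to eigenvalues follows Frank \cite{F} and, for embedded eigenvalues, Frank-Simon \cite[Proposition 3.1]{FS}. The discs in (ii) arise as in Cuenin-Laptev-Tretter \cite{CLT}.

Section 2 contains the resolvent estimate, Section 3 the proof of Theorem \ref{thm}, and the appendix the convolution lemma. Beyond basic Fourier analysis we quote only the Riesz-Thorin theorem, the one-dimensional Hardy-Littlewood-Sobolev inequality and classical formulas for the Bessel function $K_0$. The Schatten norm refinements in \cite{C} are not needed, and the separate theorem there on trigonal warping is not treated.

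\section{Resolvent estimates}

\subsection{The biharmonic Green's function}

In this subsection
\begin{equation}\label{mu}
|\mu|=1,\qquad \re\mu\geq0,\qquad \mu\notin\R.
\end{equation}
Square roots and logarithms are principal, and $C$ denotes absolute constants. Put
\[
R_\pm:=(-\Delta\pm\mu)^{-1},\qquad G:=(\Delta^2-\mu^2)^{-1}=R_-R_+=\frac{R_--R_+}{2\mu}.
\]
The convolution kernels of these operators are
\[
r_\pm(x)=\frac1{2\pi}K_0\bigl(\sqrt{\pm\mu}\,|x|\bigr),\qquad g=\frac{r_--r_+}{2\mu},
\]
where, for $\re w>0$ and with $\psi=\Gamma'/\Gamma$,
\begin{equation}\label{K0}
K_0(w)=\e^{-w}\int_0^\infty\frac{\e^{-s}\rd s}{\sqrt s\,\sqrt{s+2w}}
=\sum_{j=0}^\infty\Bigl(\psi(j+1)-\log\frac w2\Bigr)\frac{(w^2/4)^j}{(j!)^2};
\end{equation}
see \cite[\S\S10.31--10.32]{NIST} and \cite[Section 2]{FLS}. The symbols show that $r_\pm\in L^2$ and $g\in H^2$. In particular, the second distributional derivatives of $g$ are functions and can be computed pointwise for $x\neq0$.

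\begin{lemma}\label{pointwise}
For $x\neq0$,
\begin{align}
|g(x)|+|(\partial_1\pm\I\partial_2)^2g(x)|&\leq C,\label{bounded}\\
|r_+(x)|+|\partial_1^2g(x)|&\leq C|x|^{-1/2}.\label{decay}
\end{align}
\end{lemma}

\begin{proof}
In the integral in \eqref{K0} we have $|s+2w|\geq2|w|$. Hence $|K_0(w)|\leq C|w|^{-1/2}$, and differentiation under the integral gives the same bound for $K_0'$ and $K_0''$ when $|w|\geq1$. This proves the estimate for $r_+$, and all the others for $|x|\geq1$.

Now insert the series into $r_--r_+$. The terms $\log|x|$ coming from $j=0$ cancel, so
\[
g(x)=\phi(|x|^2),\qquad \phi(s)=A(s)\,s\log s+B(s),
\]
where $A$ and $B$ are power series whose $j$-th coefficients are bounded by $C/j!$. For $0<s\leq1$ it follows that $|\phi|\leq C$, $|\phi'|\leq C(1+|\log s|)$ and $|\phi''|\leq C/s$. The identities
\[
(\partial_1\pm\I\partial_2)^2g=4(x_1\pm\I x_2)^2\phi''(|x|^2),\qquad
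\partial_1^2g=2\phi'(|x|^2)+4x_1^2\phi''(|x|^2)
\]
now give the estimates for $|x|\leq1$.
\end{proof}

\begin{lemma}\label{endpoint}
The operators $R_+$, $G$ and $\partial_j\partial_lG$, $j,l\in\{1,2\}$, map $L^{6/5}(\R^2)$ to $L^6(\R^2)$ with norm at most $C$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{slice} to the kernels $r_+$ and $\partial_1^2g$, writing $x=(t,y)$ and $\xi=(\tau,\eta)$. In view of \eqref{decay}, we only have to bound their Fourier transforms in $y$, which we mark by a tilde. For $\re c>0$, the functions
\[
E_c(t):=\frac{\e^{-c|t|}}{2c},\qquad E_c'(t)=-\frac{\sgn t}{2}\,\e^{-c|t|}
\]
have Fourier transforms $1/(\tau^2+c^2)$ and $\I\tau/(\tau^2+c^2)$. Fix $\eta\in\R$ and set
\[
a:=\sqrt{\eta^2-\mu},\qquad b:=\sqrt{\eta^2+\mu}.
\]
By \eqref{mu} we have $\re a>0$, $|b|\geq1$ and $|\arg b|\leq\pi/4$, whence $\re b\geq1/\sqrt2$. The symbols of $R_+$ and $\partial_1^2G$ are
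\[
\frac1{\tau^2+b^2}\qquad\text{and}\qquad\frac{\I\tau}{\tau^2+a^2}\cdot\frac{\I\tau}{\tau^2+b^2}.
\]
Inverting the Fourier transform in $\tau$, we find $|\widetilde{r_+}(t,\eta)|=|E_b(t)|\leq1/2$ and
\[
|\widetilde{\partial_1^2g}(t,\eta)|=|(E_a'*E_b')(t)|\leq\|E_a'\|_\infty\|E_b'\|_1=\frac1{2\re b}\leq1.
\]
This proves the claim for $R_+$ and $\partial_1^2G$.

Since $G$ commutes with rotations, the claim holds for $(\omega\cdot\nabla)^2G$ for every unit vector $\omega$, and hence for $\partial_2^2G$ and $\Delta G$. The remaining operators are
\[
\partial_1\partial_2G=\Bigl(\frac{\partial_1+\partial_2}{\sqrt2}\Bigr)^2G-\frac12\Delta G,
\qquad G=-\frac1\mu(\Delta G+R_+),
\]
where the last identity restates $(-\Delta-\mu)G=R_+$.
\end{proof}

\begin{remark}
As $R_-=R_++2\mu G$, scaling gives $\|(-\Delta-z)^{-1}\|_{L^{6/5}\to L^6}\leq C|z|^{-1/3}$ for $z\notin\R$. So the planar endpoint estimate of Kenig-Ruiz-Sogge type \cite{KRS,F} is a by-product of the argument.
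\end{remark}

\subsection{The resolvent of $D_m$}

For $z\notin\R$ the symbol of $(D_m-z)^{-1}$ is smooth and bounded together with all its derivatives. Thus the resolvent acts continuously on $\mathcal S'$, and bounds proved for Schwartz functions extend to all of $L^p$. For $z\neq\pm m$ let
\[
N_q(z):=|k(z)|^{\frac2q-2}\bigl(|\zeta(z)|+|\zeta(z)|^{-1}\bigr).
\]

\begin{proposition}\label{resolvent}
There is an absolute constant $C_0$ such that, for $1\leq q\leq3/2$, $m\geq0$ and $z\in\C\setminus\R$,
\[
\|(D_m-z)^{-1}\|_{L^p\to L^{p'}}\leq C_0N_q(z).
\]
\end{proposition}

\begin{proof}
Let $\lambda=|k(z)|$ and $Sf(x)=f(\lambda x)$. Then
\[
(D_m-z)^{-1}=\lambda^{-2}S\,(D_{m/\lambda^2}-z/\lambda^2)^{-1}S^{-1}.
\]
The dilations contribute the factor $\lambda^{2/p-2/p'}=\lambda^{2/q}$ to the norm, and $|\zeta|$ is unchanged. We may therefore suppose that $|k(z)|=1$, so that $|z\pm m|=|\zeta(z)|^{\pm1}$.

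Choose $\mu$ with $\mu^2=z^2-m^2$ and $\re\mu\geq0$. If $\mu$ were real, then $z$ would be real too, so \eqref{mu} holds. From $D_m^2=\Delta^2+m^2$ we get
\[
(D_m-z)^{-1}=(D_m+z)G=
\begin{pmatrix}(z+m)G&(\partial_1-\I\partial_2)^2G\\(\partial_1+\I\partial_2)^2G&(z-m)G\end{pmatrix}.
\]
Since $|\zeta|+|\zeta|^{-1}\geq2$, the case $q=1$ follows from \eqref{bounded} and the case $q=3/2$ from Lemma \ref{endpoint}. The Riesz-Thorin theorem gives the exponents in between.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $z$ and $u$ satisfy \eqref{eigen}. For $z=\pm m$ there is nothing to prove unless $m=0$ and $q=1$. In that case $N_1=2$ on $\C\setminus\{0\}$, and we set $N_1(0):=2$. We may thus assume that $N_q$ is defined and continuous at $z$.

For all small $\varepsilon>0$ we have $z+\I\varepsilon\notin\R$, and \eqref{eigen} gives
\[
u_\varepsilon:=-(D_m-z-\I\varepsilon)^{-1}Vu=u+\I\varepsilon(D_m-z-\I\varepsilon)^{-1}u.
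\]
The last term tends to zero in $L^2$ as $\varepsilon\to0$. This is clear if $z\notin\R$. For real $z$ it follows by dominated convergence, because the symbol of $\varepsilon(D_m-z-\I\varepsilon)^{-1}$ has norm at most one and tends to zero outside the null set $\{|\xi|^4=z^2-m^2\}$. Hence $u_\varepsilon\to u$ almost everywhere along a sequence. Proposition \ref{resolvent} and Fatou's lemma (or its obvious analogue for $p'=\infty$) yield
\[
\|u\|_{p'}\leq C_0N_q(z)\|Vu\|_p<\infty.
\]
We insert $\|Vu\|_p\leq\|V\|_q\|u\|_{p'}$ and divide by $\|u\|_{p'}$ to obtain
\begin{equation}\label{final}
1\leq C_0N_q(z)\|V\|_q.
\end{equation}
Taking the $q$-th power proves (i) with $C_q=C_0^q$.

For (ii) let $\|V\|_1\leq c_1:=1/(4C_0)$. If $m=0$, the right side of \eqref{final} is at most $1/2$, so there is no eigenvalue. If $m>0$, put $d:=\min_\pm|z\pm m|>0$. Both $|z+m|$ and $|z-m|$ lie in $[d,d+2m]$, so $|\zeta(z)|^{\pm2}\leq1+2m/d$. Squaring \eqref{final} gives
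\[
1\leq4C_0^2\|V\|_1^2\Bigl(1+\frac{2m}d\Bigr)\leq\frac14+\frac{8C_0^2m\|V\|_1^2}{d},
\]
and therefore $d\leq11C_0^2\,m\|V\|_1^2$.
\end{proof}

\appendix

\section{A convolution estimate in the plane}

For $K\in L^2(\R^2)$ let $\widetilde K(t,\eta)=\int_\R\e^{-\I y\eta}K(t,y)\rd y$, understood in the sense of Plancherel's theorem.

\begin{lemma}\label{slice}
Suppose that $K\in L^2(\R^2)$ satisfies $|K(t,y)|\leq M|t|^{-1/2}$ and $|\widetilde K(t,\eta)|\leq M$ almost everywhere. Then $\|K*f\|_6\leq CM\|f\|_{6/5}$ for all $f\in\mathcal S(\R^2)$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
For almost every $t$, convolution with $K(t,\cdot)$ has norm at most $M|t|^{-1/2}$ from $L^1(\R)$ to $L^\infty(\R)$, and at most $M$ on $L^2(\R)$. By the Riesz-Thorin theorem its norm from $L^{6/5}(\R)$ to $L^6(\R)$ is at most $M|t|^{-1/3}$. Minkowski's inequality then gives
\[
\|(K*f)(t,\cdot)\|_{L^6(\R)}\leq M\int_\R|t-s|^{-1/3}\|f(s,\cdot)\|_{L^{6/5}(\R)}\rd s.
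\]
It remains to take the $L^6$ norm in $t$ and apply the Hardy-Littlewood-Sobolev inequality $\||\cdot|^{-1/3}*F\|_{L^6(\R)}\leq C\|F\|_{L^{6/5}(\R)}$; see \cite[Theorem 4.3]{LL}.
\end{proof}

\end{document}
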